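\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}

\title[A family of well-poised supercongruences]
{A family of well-poised supercongruences\\[2pt]
and two conjectures of Li, Long and Tu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33C20; Secondary 11A07, 11F33, 11S80, 11T24}

\keywords{hypergeometric series; supercongruences; modular forms;
Karlsson--Minton summation; Dwork's trace formula; Gross--Koblitz formula.}

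\begin{document}

\begin{abstract}
We prove two conjectures of Li, Long and Tu that relate truncated well-poised
${}_6F_5$ series to the newforms of weight $6$ and levels $4$ and $6$, modulo
$p^5$ and $p^4$ respectively. The second congruence holds modulo $p^5$ when the
series is truncated at $3p/4$. At ordinary primes we extend both conjectures to
Dwork-type supercongruences modulo $p^{5r}$ and $p^{4r}$, which belong to a
two-parameter family. The proofs combine a $p$-adic deformation to sums of
Karlsson--Minton type with Dwork's trace formula and the Gross--Koblitz formula.
\end{abstract}

\maketitle

\section{Introduction}
In 1997, Van Hamme \cite[(M.2)]{Hamme} conjectured that, for odd primes $p$,
\begin{equation}
\sum_{k=0}^{(p-1)/2}\frac{(\frac12)_k^4}{k!^4}
\equiv a_p(\mathrm{8.4.a.a})\pmod{p^3}. \label{eq:M2}
\end{equation}
Here $(a)_k=\Gamma(a+k)/\Gamma(a)$, and $a_p(\cdot)$ is the $p$-th Fourier
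coefficient of the newform with the given label in \cite{LMFDB}; a label begins
with the level and the weight. Kilbourn \cite{Kilbourn} proved \eqref{eq:M2}.
It is one of fourteen supercongruences for weight $4$ predicted by
Rodriguez-Villegas, all of which were established by Long, Tu, Yui and Zudilin
\cite{LTYZ}. Allen \cite{Allen} proved similar congruences, conjectured by Long
\cite{Long20}, in which the lower parameters are not all equal to $1$.

Less is known in weight $6$. Mortenson conjectured that
\begin{equation}
\sum_{k=0}^{p-1}\frac{(\frac12)_k^6}{k!^6}
\equiv a_p(\mathrm{8.6.a.a})\pmod{p^5}, \label{eq:mort}
\end{equation}
and Osburn, Straub and Zudilin \cite{OSZ} proved this modulo $p^3$.
Continuing \cite{Long20}, Li, Long and Tu \cite{LLT} studied the well-poised
terms
\begin{equation*}
t(k)=\frac{(\frac12)_k^2\,(c)_k(1-c)_k(f)_k(1-f)_k}
{k!^2\,(\frac32-c)_k(\frac12+c)_k(\frac32-f)_k(\frac12+f)_k},
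\qquad 0<c,f\leqslant\tfrac12.
\end{equation*}
We write
\begin{equation*}
F_M=F_M(c,f)=\sum_{k=0}^M t(k),\qquad W_M=W_M(c,f)=\sum_{k=0}^M(4k+1)t(k),
\end{equation*}
and we let $s\in\{0,1,2\}$ be the number of entries of $(c,f)$ different from
$\frac12$. Along with \eqref{eq:mort}, the following two statements were proposed
in \cite[Section~1.4]{LLT}. They concern $(c,f)=(\frac12,\frac13)$ and
$(\frac13,\frac13)$.

\begin{conjecture}\label{conj-1}
For every prime $p\geqslant7$,
\begin{equation*}
p\sum_{k=0}^{p-1}\frac{(\frac12)_k^4(\frac13)_k(\frac23)_k}
{k!^4(\frac56)_k(\frac76)_k}\equiv a_p(\mathrm{4.6.a.a})\pmod{p^5}.
\end{equation*}
\end{conjecture}

\begin{conjecture}\label{conj-2}
For every prime $p\geqslant7$,
\begin{equation*}
p^2\sum_{k=0}^{p-1}\frac{(\frac12)_k^2(\frac13)_k^2(\frac23)_k^2}
{k!^2(\frac56)_k^2(\frac76)_k^2}\equiv a_p(\mathrm{6.6.a.a})\pmod{p^4}.
\end{equation*}
\end{conjecture}

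In contrast to \eqref{eq:mort}, these sums have terms that are not $p$-integral.
As noted in \cite{LLT}, both congruences hold modulo $p$ by
\cite[Theorem~4]{Long20}, and we know of no earlier proof modulo a higher power.
There has been more progress on the very-well-poised sums $W_M$, to which
Whipple's transformation applies. Long \cite{Long11} treated the pair
$(\frac12,\frac12)$, and Bao \cite{Bao} recently treated $(\frac12,\frac13)$ and
$(\frac12,\frac16)$.

In this paper we prove Conjectures~\ref{conj-1} and \ref{conj-2}. Our first
theorem shows that their exponents $5$ and $4$ occur throughout a two-parameter
family, and for truncations at all powers of $p$.

\begin{theorem}\label{thm:1}
Let $c,f\in(\frac14,\frac12]$ be rational, and put $\mu=\min(5,6-s)$. Let
$p\geqslant7$ be a prime, larger than twice the denominator of each of $c$ and
$f$, such that multiplication by $p$ permutes $c,1-c,f,1-f$ modulo $1$. If
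$p^sF_{p-1}$ is a $p$-adic unit, then there is $\gamma\in\Z_p^\times$ such that,
for all $r\geqslant1$,
\begin{equation}
p^s\,\frac{F_{p^r-1}(c,f)}{F_{p^{r-1}-1}(c,f)}\equiv\gamma\pmod{p^{\mu r}}.
\label{eq:thm1}
\end{equation}
\end{theorem}

Seven pairs $(c,f)$ are associated in \cite{LLT} with newforms over $\Q$. Two of
them lead to weight $2$. The other five are the subject of our main result.

\begin{theorem}\label{thm:2}
Let $p\geqslant7$ be a prime, and let $(c,f)$, $A_p$, $B_p$ and $\mu$ be given
by a row of the table
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|l|c}
(c,f)&s&\quad A_p&\quad B_p&\mu\\ \hline
(\frac12,\frac12)&0&a_p(\mathrm{8.6.a.a})&p\,a_p(\mathrm{8.4.a.a})&5\\
(\frac12,\frac13)&1&a_p(\mathrm{4.6.a.a})&p\,a_p(\mathrm{12.4.a.a})&5\\
(\frac13,\frac13)&2&a_p(\mathrm{6.6.a.a})&p\,a_p(\mathrm{18.4.a.a})&4\\
(\frac12,\frac16)&1&p\,a_p(\mathrm{8.4.a.a})&p\,a_p(\mathrm{24.4.a.a})&4\\
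(\frac15,\frac25)&2&p\,a_p(\mathrm{10.4.a.a})&p\,a_p(\mathrm{50.4.a.d})&4
\end{array}
\end{equation*}
Let $M=(p-1)/2$ or $M=p-1$, where in the last row the second choice requires
$p\ne7$. Then
\begin{align}
p^sF_M(c,f)&\equiv A_p\pmod{p^{\mu}},\label{eq:even}\\
p^sW_M(c,f)&\equiv B_p\pmod{p^4}.\label{eq:odd}
\end{align}
In particular, Conjectures~\ref{conj-1} and \ref{conj-2} are true. Moreover,
\begin{equation}
p^2F_{\lfloor3p/4\rfloor}(\tfrac13,\tfrac13)\equiv a_p(\mathrm{6.6.a.a})
\pmod{p^5}.\label{eq:refined}
\end{equation}
\end{theorem}

The first row of \eqref{eq:even} is \eqref{eq:mort} for $p\geqslant7$. The first,
second and fourth rows of \eqref{eq:odd} are the known results of Long and Bao.
For $(c,f)=(\frac13,\frac13)$ the number $7^2t(6)$ has $7$-adic valuation $4$, so
\eqref{eq:refined} shows that Conjecture~\ref{conj-2}, with its original
truncation, fails modulo $p^5$ at $p=7$.

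We can also identify the constant in Theorem~\ref{thm:1} in the cases of weight $6$.

\begin{theorem}\label{thm:3}
In the first three rows of the table, suppose that $p\geqslant7$ and $p\nmid A_p$.
Then \eqref{eq:thm1} holds with $\gamma$ the $p$-adic unit root of
$X^2-A_pX+p^5$.
\end{theorem}

For series with all lower parameters equal to $1$, congruences of the shape
\eqref{eq:thm1} modulo $p^r$ go back to Dwork \cite{Dwork69}. The case
$c=f=\frac12$ of Theorem~\ref{thm:3} was observed numerically by Roberts and
Rodriguez Villegas \cite{RRV}.

Theorem~\ref{thm:1} is proved in Section~\ref{sec:thm1} by means of an operator
of Dwork's type on $p$-adic power series. The extra divisibility comes from
deforming the parameters until upper and lower parameters differ by integers, as
in the Karlsson--Minton summation. Deformations to Karlsson--Minton sums were used
for supercongruences by Deines et al.\ \cite{DFLST} and, for very-well-poised
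$q$-series, by Guo and Schlosser \cite{GS}. Related sums of residues appear in
\cite{LTYZ,OSZ}. In Section~\ref{sec:thm2} we compute the traces of the operator
on even and on odd functions, in the manner of \cite{Dwork60}, and deduce
Theorem~\ref{thm:2} from the modularity theorem of \cite{LLT}.
Theorem~\ref{thm:3} is proved in Section~\ref{sec:thm3}, and
Section~\ref{sec:final} raises a question about the remaining primes.

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}
Let $p\geqslant7$ be a prime and $h=(p-1)/2$. The lemmas of this section are also
needed for Theorem~\ref{thm:2}, so we allow two cases:
\begin{itemize}
\item[(A)] $c$, $f$ and $p$ are as in Theorem~\ref{thm:1}, with no condition on
$F_{p-1}$;
\item[(B)] $(c,f)=(\frac12,\frac16)$ or $(\frac15,\frac25)$.
\end{itemize}
The first three rows of the table fall under (A) for every $p\geqslant7$.

We always put $y=x+\frac14$, and the words \emph{even} and \emph{odd} refer to $y$.
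Let $\cT$ be the ring of power series in $y$ whose coefficients lie in $\Z_p$ and
tend to $0$. We regard its elements as functions of $x\in\Z_p$. Let
\begin{equation*}
\cR=\biggl\{\sum_{n\geqslant0}d_ny^n:\ d_n\in\frac{p^n}{n!^2}\Z_p\biggr\}.
\end{equation*}
The valuation of $p^n/n!^2$ equals $n$ for $n\leqslant6$ and is at least
$(2n+1)/3$ for $n\geqslant7$. Hence $\cR$ is a subring of $\cT$, and its elements
satisfy
\begin{equation}
p^5\mid d_n\quad(n\geqslant5),\qquad p^6\mid d_n\quad(n\geqslant6\text{ even}).
\label{eq:coef}
\end{equation}
If $R\in\cT$ and $k\in\Z$, then $R(px+k)\in\cR$. We begin with a convenient form
of the well-known analyticity of Morita's $p$-adic gamma function $\Gamma_p$.

\begin{lemma}\label{lem:gamma}
For $a\in\Z_p$, the functions $\Gamma_p(a+py)^{\pm1}$ belong to $\cR$.
\end{lemma}
\begin{proof}
Let $I$ be the set of units among $a,a+1,\dots,a+p-1$, let $P$ be their product,
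and let $S_m=\sum_{i\in I}i^{-m}$. Modulo $p$ we have $P\equiv-1$, and
$S_m\equiv0$ for $1\leqslant m\leqslant p-2$. For integers $y\geqslant0$,
\begin{equation*}
\log\frac{\Gamma_p(a+py)}{\Gamma_p(a)}
=y\log(-P)-\sum_{m\geqslant1}\frac{(-p)^mS_m}{m}\sum_{l=0}^{y-1}l^m
=\sum_{n\geqslant1}\lambda_ny^n.
\end{equation*}
Here $\lambda_1\in p\Z_p$ and, in terms of the Bernoulli numbers $\mathsf B_j$,
\begin{equation*}
n(n-1)\lambda_n=-\sum_{m\geqslant n-1}(-p)^mS_m\binom{m-1}{n-2}\mathsf B_{m+1-n}
\qquad(n\geqslant2).
\end{equation*}
Since $\mathsf B_1$ and all $p\mathsf B_j$ lie in $\Z_p$, this sum is divisible by
$p^{n-1}$, and by $p^n$ if $n<p$. Thus $\lambda_n\in p^nn!^{-2}\Z_p$ for all $n$.
As $(nj)!/(n!^jj!)$ is an integer, each $\exp(\pm\lambda_ny^n)$ lies in $\cR$,
and the lemma follows.
\end{proof}

For $z,z'\in\Z_p$ such that $k=z-pz'$ is an integer, define
\begin{equation*}
\Lambda(z,z')=\Gamma_p(z)\,p^{\lceil k/p\rceil}\,(z')_{\lceil k/p\rceil}.
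\end{equation*}
A pole can occur only when $z'$ is a positive integer. The functional equation and
the reflection formula of $\Gamma_p$ become
\begin{gather}
\Lambda(z+1,z')=-z\Lambda(z,z'),\qquad \Lambda(z,z')=pz'\Lambda(z,z'+1),
\label{eq:shift}\\
\Lambda(z,z')\Lambda(1-z,1-z')=(-1)^{k-1}.\label{eq:refl}
\end{gather}
By \eqref{eq:shift}, if $a,a^*\in\Z_p$ are positive rationals with $pa^*-a\in\Z$,
then
\begin{equation}
\frac{(a)_{Z}}{(a^*)_X}=(-1)^Zp^X\,\frac{\Lambda(Z+a,X+a^*)}{\Lambda(a,a^*)}
\qquad(X,Z\in\Z_{\geqslant0}).\label{eq:poch}
\end{equation}

Let $(\alpha_1,\dots,\alpha_6)=(\frac12,\frac12,c,1-c,f,1-f)$ and
$\beta_i=\frac32-\alpha_i$, so that $t(k)=\prod_i(\alpha_i)_k/(\beta_i)_k$.
Let $(\alpha_i^*)$ be the rearrangement of $(\alpha_i)$ for which the numbers
$m_i=p\alpha_i^*-\alpha_i$ are integers, and let $\beta_i^*=\frac32-\alpha_i^*$.
Then $0\leqslant m_i\leqslant2h$ and $p\beta_i^*-\beta_i=3h-m_i$. Put
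\begin{equation}
\kappa=(-1)^h\prod_{i\in\{3,5\},\ \alpha_i\ne1/2}\frac{1-2\alpha_i^*}{1-2\alpha_i}
\in\{1,-1\}.\label{eq:kappa}
\end{equation}
For $k\in\Z$ we define
\begin{equation}
u_k(x)=-\kappa\prod_{i=1}^6
\frac{\Lambda(px+k+\alpha_i,x+\alpha_i^*)}{\Lambda(px+k+\beta_i,x+\beta_i^*)}
=-\kappa\,p^{e(k)}\,G(px+k)\,Q_k(x).\label{eq:u}
\end{equation}
Here, with $a_i=\lceil(k-m_i)/p\rceil$ and $b_i=\lceil(k+m_i-3h)/p\rceil$,
\begin{equation*}
G(z)=\prod_{i=1}^6\frac{\Gamma_p(z+\alpha_i)}{\Gamma_p(z+\beta_i)},\qquad
Q_k(x)=\prod_{i=1}^6\frac{(x+\alpha_i^*)_{a_i}}{(x+\beta_i^*)_{b_i}},\qquad
e(k)=\sum_{i=1}^6(a_i-b_i).
\end{equation*}
The rational function $Q_k$ has degree $e(k)$. If it is a polynomial, then
$u_k\in\cR\cap p^{e(k)}\cT$ by Lemma~\ref{lem:gamma}.

\begin{lemma}\label{lem:u}
The following statements hold.
\begin{itemize}
\item[(i)] $p^st(px+k)=u_k(x)t(x)$ for integers $x\geqslant0$ and $k\geqslant-px$.
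\item[(ii)] $u_{h-k}(-\frac12-x)=u_k(x)$.
\item[(iii)] $Q_k$ is a polynomial for $0\leqslant k\leqslant h$, and in case
\textup{(A)} for $|k-\frac h2|\leqslant\frac{p+1}2$.
\item[(iv)] The function $e$ is nonnegative and has period $p$. For $h<k<p$ we
have $e(k)\geqslant6-s$ in case \textup{(A)} and $e(k)\geqslant4$ in case
\textup{(B)}. In case \textup{(A)}, $e(k)=6$ for
$\frac{p-1}2\leqslant|k-\frac h2|\leqslant\frac{p+1}2$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:poch}, part (i) amounts to $u_0(0)=p^s$. At $x=k=0$, formulas
\eqref{eq:shift} and \eqref{eq:refl} show that a pair of parameters
$\alpha,1-\alpha$ contributes to the product in \eqref{eq:u} the factor $-(-1)^h$
if $\alpha=\frac12$, and $-(-1)^hp\,(1-2\alpha^*)/(1-2\alpha)$ otherwise. Hence
$u_0(0)=\kappa^2p^s=p^s$.

The substitution in (ii) takes $z=px+k$ to $-\frac12-z$. Since
$\alpha_i-\frac12=1-\beta_i$, formula \eqref{eq:refl} shows that it multiplies
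the $i$-th quotient in \eqref{eq:u} by $(-1)^{3h}$. There are six quotients, and
(ii) follows.

We have $a_i\geqslant0\geqslant b_i$ exactly when $m_i-p<k\leqslant3h-m_i$. This
holds for $0\leqslant k\leqslant h$. In case (A), if $N$ is the denominator of
$\alpha_i^*$, then
\begin{equation}
m_i<p\Bigl(\frac34-\frac1{4N}\Bigr)-\frac14<\frac{3h}2,\label{eq:m}
\end{equation}
which gives the rest of (iii).

The periodicity of $e$ is clear, and $e(k)\geqslant0$ for $0\leqslant k\leqslant h$
by (iii). Write $[\,\cdot\,]$ for the indicator of a condition. For $h<k<p$,
\begin{equation*}
e(k)=\sum_{i=1}^6\bigl([m_i<k]-[m_i>3h-k]\bigr).
\end{equation*}
The $6-s$ indices with $\alpha_i^*\leqslant\frac12$ have $m_i\leqslant h$ and
contribute $1$ each. For $(\frac12,\frac16)$ this already gives $e(k)\geqslant4$.
For the other indices, note that $[m'>3h-k]\leqslant[m<k]$ whenever
$m+m'\leqslant3h$. In case (A) we apply this with $m=m'=m_i$. For
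$(\frac15,\frac25)$ we apply it, in both orders, to the two $m_i$ with
$\alpha_i^*=\frac35,\frac45$, whose sum is at most $(7p-3)/5<3h+1$. In both
situations these indices contribute a nonnegative amount in total. Finally,
\eqref{eq:m} gives $e(k)=6$ for $\frac{3h}2\leqslant k\leqslant\frac{3h}2+1$, and
periodicity completes the proof.
\end{proof}

Consider the formal series $t_\infty=y^{-3}(1+c_1y^{-1}+c_2y^{-2}+\cdots)$
determined by
\begin{equation*}
t_\infty(x+1)\prod_{i=1}^6(x+\beta_i)=t_\infty(x)\prod_{i=1}^6(x+\alpha_i).
\end{equation*}
It exists for arbitrary parameters with $\sum_i(\beta_i-\alpha_i)=3$. Indeed, the
equation expresses $jc_j$ through the earlier coefficients, so $c_j$ is a
polynomial in the parameters. For integer parameters, $t_\infty$ is the expansion
at infinity of the rational function
$\prod_i\Gamma(x+\alpha_i)/\Gamma(x+\beta_i)$, and therefore $c_j\in\Z_p$. By
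density, $c_j\in\Z_p$ for all parameters in $\Z_p$.

We can thus multiply $t_\infty$ by an element of $\cT$ and by the expansion of
$Q_k$ in powers of $1/y$, and extract the coefficient $[y^j]$ of the resulting
two-sided series. For $R\in\cT$ put
\begin{equation*}
\rho(R)=[y^{-1}](Rt_\infty),\qquad\text{so that}\quad\rho(1)=0,\quad\rho(y^2)=1.
\end{equation*}
A bar will denote reduction modulo $p$. The next lemma is the source of the
supercongruences.

\begin{lemma}\label{lem:km}
Let $K$ be a set of $p$ consecutive integers, let $R\in\cT$, and put
\begin{equation*}
C_j=\sum_{k\in K}[y^j]\bigl(u_k(x)R(px+k)t_\infty(x)\bigr).
\end{equation*}
Then $C_{-1}=\kappa p^2\rho(R)$. If $\deg\overline R\leqslant4$, then also
$p^4\mid C_0$ and $p^5\mid C_1$.
\end{lemma}
\begin{proof}
By continuity we may take $R$ to be a polynomial. Choose integers
$\hat\alpha_i^*,\hat\beta_i^*$ that are $p$-adically close to
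$\alpha_i^*,\beta_i^*$ and satisfy $\sum_i(\hat\beta_i^*-\hat\alpha_i^*)=3$. Put
\begin{equation*}
\hat\alpha_i=p\hat\alpha_i^*-m_i,\qquad\hat\beta_i=p\hat\beta_i^*-(3h-m_i).
\end{equation*}
Then $\sum_i(\hat\beta_i-\hat\alpha_i)=3$ as well. Hence
\begin{equation*}
T(z)=\prod_{i=1}^6\frac{\Gamma(z+\hat\alpha_i)}{\Gamma(z+\hat\beta_i)}
\quad\text{and}\quad
T^*(x)=\prod_{i=1}^6\frac{\Gamma(x+\hat\alpha_i^*)}{\Gamma(x+\hat\beta_i^*)}
\end{equation*}
are rational functions of degree $-3$ with integer zeros and poles. Define
$\hat G$, $\hat Q_k$ and $\hat u_k$ with the new parameters, keeping $\kappa$,
$a_i$ and $b_i$ unchanged. As the approximation improves, $\hat G(px+k)$ tends to
$G(px+k)$ in $\cT$. The expansions at infinity of $T$, $T^*$ and $\hat Q_k$ have
coefficients in $\Z_p$ and tend coefficientwise to those of $t_\infty$,
$t_\infty$ and $Q_k$. It is therefore enough to prove the lemma with
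$\hat u_kT^*$ in place of $u_kt_\infty$, and with $T$ in place of $t_\infty$ in
the definition of $\rho$.

Write $T=T_k'T_k''$, where $T_k''$ collects the factors $(z+l)^{\pm1}$ with
$p\mid k+l$. The definition of $\Gamma_p$ gives
\begin{equation*}
T_k'(px+k)=-\hat G(px+k),\qquad T_k''(px+k)=p^{e(k)-3}\hat Q_k(x)T^*(x).
\end{equation*}
Consequently $\hat u_k(x)T^*(x)=\kappa p^3T(px+k)$, and
\begin{equation*}
C_j=\kappa p^3\sum_{k\in K}[y^j]\,(RT)(px+k),
\end{equation*}
where the Laurent expansions are taken on the annulus $1<|y|_p<p$. For $j=-1$,
the $k$-th term is $1/p$ times the sum of the residues of $RT$ at the integers
congruent to $k$ modulo $p$. All the residues together add up to $\rho(R)$. This
proves the first assertion.

Now let $j\in\{0,1\}$. We have
\begin{equation*}
(RT_k')(px+k)=\sum_{n\geqslant0}d_n(py)^n,\qquad
T_k''(px+k)\in(py)^{e(k)-3}\bigl(1+y^{-1}\Z_p[[y^{-1}]]\bigr),
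\end{equation*}
where $d_n\in\Z_p$ reduces to the $n$-th Taylor coefficient of
$\overline{RT}/(z-k)^{e(k)-3}$ at $z=k$. It follows that
$p^{-j}[y^j]\,(RT)(px+k)$ lies in $\Z_p$ and reduces to
\begin{equation*}
\operatorname*{Res}_{z=k}\frac{\overline{RT}(z)}{(z-k)^{j+1}}
=\operatorname*{Res}_{z=k}\frac{\overline{RT}(z)}{(z-z^p)^{j+1}}.
\end{equation*}
The two residues agree because $z-z^p=(z-k)(1-(z-k)^{p-1})$, the pole of
$\overline{RT}$ at $k$ has order at most $3$, and $j+3<p-1$. The last rational
function has all its poles in $\F_p$, and its degree is at most $1-p$. So its
residues add up to zero, and $p^{j+4}\mid C_j$.
\end{proof}

For a set $K$ of integers $k$ such that $Q_k$ is a polynomial, define
$\psi_K\colon\cT\to\cR$ by
\begin{equation*}
(\psi_KR)(x)=\sum_{k\in K}u_k(x)R(px+k).
\end{equation*}
In case (A), let $\Omega=\{k\in\Z:|k-\frac h2|\leqslant\frac p2\}$, and let $K_1$
and $K_2$ consist of the first $p$ and the last $p$ elements of $\Omega$. (They
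coincide if $p\equiv1\pmod4$.) We put
\begin{equation*}
\psi=\tfrac12(\psi_{K_1}+\psi_{K_2}),\qquad w=5.
\end{equation*}
In case (B) we put $\Omega=\{0,1,\dots,h\}$, $\psi=\psi_\Omega$ and $w=4$.
By Lemma~\ref{lem:u}(ii), $\psi$ takes even functions to even functions and odd
functions to odd functions.

\begin{lemma}\label{lem:matrix}
Let $R\in\cT$ with $\deg\overline R\leqslant4$, and write $\psi R=\sum_nd_ny^n$.
Then $p^4\mid d_3$ and $p^w\mid d_4$. If $R$ is even, then
$d_2\equiv\kappa p^2\rho(R)\pmod{p^w}$. In case \textup{(A)} we also have
$\rho(\psi R)=\kappa p^2\rho(R)$.
\end{lemma}
\begin{proof}
We have $[y^j](t_\infty\psi R)=d_{j+3}+c_1d_{j+4}+c_2d_{j+5}+\cdots$. In case (A)
this is the average of the numbers $C_j$ for $K_1$ and $K_2$. In case (B) it is
congruent modulo $p^4$ to $C_j$ for $K=\{0,\dots,p-1\}$, by
Lemma~\ref{lem:u}(iv). Now use \eqref{eq:coef} and Lemma~\ref{lem:km} for
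$j=1,0,-1$ in turn, noting that $d_3=0$ for even $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
For $R\in\cT$ and $r\geqslant0$, let
$L_r(R)=p^{sr}\sum_{k=0}^{p^r-1}t(k)R(k)$. We claim that
\begin{equation}
L_r(R)\equiv L_{r-1}(\psi R)\pmod{p^{(6-s)r}}\qquad(r\geqslant1).\label{eq:L}
\end{equation}
For negative $k\in\Omega$ we have $b_i\leqslant-1$ whenever $\beta_i^*\geqslant1$.
So $u_k$ is a multiple in $\cT$ of
\begin{equation}
p^{6-s}x^{6-2s}\prod_{\beta_i>1}(x+\beta_i-1),\label{eq:neg}
\end{equation}
and in particular $u_k(0)=0$. If $K\in\{K_1,K_2\}$ has least element $k_0$, then
Lemma~\ref{lem:u}(i) gives
\begin{equation*}
L_r(R)-L_{r-1}(\psi_KR)
=p^{s(r-1)}\sum_{k=k_0}^{-1}u_k(p^{r-1})\,t(p^{r-1})\,R(p^r+k).
\end{equation*}
In view of \eqref{eq:neg}, the claim follows once we know that
\begin{equation*}
t(x)\prod_{\beta_i>1}(x+\beta_i-1)
=\prod_{\beta_i>1}(\beta_i-1)\cdot
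\prod_{i=1}^6\binom{-\alpha_i}{x}\Big/\binom{-\beta_i^\circ}{x}
\end{equation*}
is $p$-integral at $x=p^{r-1}$. Here $\beta_i^\circ\in(0,1]$ is congruent to
$\beta_i$ modulo $1$. Its denominator is less than $p$, so every $p$-adic digit of
$-\beta_i^\circ$ is nonzero. By Lucas' theorem $\binom{-\beta_i^\circ}{p^{r-1}}$
is a unit, and \eqref{eq:L} is proved.

Let $E$ be the module of all even $R\in\cT$ with $\rho(R)=0$ and
$\deg\overline R\leqslant4$. Then $E=\Z_p\oplus E_0$, where $E_0$ consists of the
elements with $[y^0]R=0$. Lemma~\ref{lem:matrix} and \eqref{eq:coef} show that
$\psi E\subset\Z_p\oplus p^5E_0$. We may thus write
\begin{equation*}
\psi R=\lambda(R)+p^5\psi'(R),\qquad
\lambda\colon E\to\Z_p,\quad\psi'\colon E\to E_0.
\end{equation*}
By \eqref{eq:L} with $r=1$, we have $\lambda(1)\equiv p^sF_{p-1}\pmod p$, so
$\lambda(1)$ is a unit. The map
$R\mapsto\psi'(1+p^5R)/\lambda(1+p^5R)$ is a contraction of the $p$-adically
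complete module $E_0$. Its fixed point gives
\begin{equation}
v\in1+p^5E_0\quad\text{with}\quad\psi v=\gamma v,\qquad
\gamma=\lambda(v)\in\Z_p^\times.\label{eq:v}
\end{equation}

Put $E'=(\psi-\gamma)E$. Both $1$ and $\psi E$ lie in $\Z_pv+p^5E$, and hence
\begin{equation*}
(\psi-\gamma)1\in p^5E',\qquad\psi E'\subset p^5E'.
\end{equation*}
The second inclusion and \eqref{eq:L} give $L_r(E')\subset p^{\mu r}\Z_p$, by
induction on $r\geqslant0$. Therefore
\begin{equation*}
L_r(1)-\gamma L_{r-1}(1)\equiv L_{r-1}\bigl((\psi-\gamma)1\bigr)
\equiv0\pmod{p^{\mu r}}.
\end{equation*}
Since $L_0(1)=1$, all the numbers $L_r(1)=p^{sr}F_{p^r-1}$ are units, and
\eqref{eq:thm1} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}
From now on $(c,f)$ is one of the five pairs in the table. Write
$\psi R=\sum_{k\in\Omega}\theta_ku_k(x)R(px+k)$. Thus $\theta_k=1$, except that
$\theta_k=\frac12$ at the two ends of $\Omega$ in case (A) with
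$p\equiv3\pmod4$. Define
\begin{equation*}
\tau^+=\sum_{n\text{ even}}[y^n]\psi(y^n),\qquad
\tau^-=\sum_{n\text{ odd}}[y^n]\psi(y^n).
\end{equation*}

\begin{lemma}\label{lem:trace}
We have
\begin{equation}
p^s\sum_{k\in\Omega,\ k\geqslant0}\theta_kt(k)\equiv\tau^+-\kappa p^2\pmod{p^w},
\qquad p^sW_h\equiv\tau^-\pmod{p^4},\label{eq:sums}
\end{equation}
and
\begin{equation}
\tau^++\tau^-=\sum_{k\in\Omega}\frac{\theta_k}{1-p}\,u_k\Bigl(\frac k{1-p}\Bigr),
\qquad
\tau^+-\tau^-=\sum_{k\in\Omega}\frac{\theta_k}{1+p}\,
u_k\Bigl(-\frac{2k+1}{2p+2}\Bigr).\label{eq:fixed}
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:matrix} and \eqref{eq:coef}, the series $\psi(1)$ is congruent
modulo $p^w$ to its constant term $d_0$, and $\tau^+\equiv d_0+\kappa p^2$.
Likewise $\psi(y)\equiv d_1y$ and $\tau^-\equiv d_1$ modulo $p^4$, where
$d_1=[y]\psi(y)$. Evaluating at $x=0$, that is, at $y=\frac14$, we get
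\eqref{eq:sums}. In the second congruence we have dropped the terms with $k>h$,
which are divisible by $p^4$.

For $U\in\cT$, $\lambda\in p\Z_p$ and $a\in\Z_p$, we have
\begin{equation}
\sum_{n\geqslant0}[y^n]\bigl(U\cdot(\lambda y+a)^n\bigr)
=\frac{U|_{y=a/(1-\lambda)}}{1-\lambda}.\label{eq:dwork}
\end{equation}
Indeed, for $U=y^j$ this is the binomial series, and the general case follows by
linearity and continuity. Substituting $px+k$ for $x$ turns $y$ into
$py+k-\frac h2$. So \eqref{eq:fixed} follows on taking
$(\lambda,a)=\pm(p,k-\frac h2)$.
\end{proof}

To convert \eqref{eq:fixed} into character sums, we factor
$t=t_{n_1}\cdots t_{n_d}$, where
\begin{equation*}
t_1(x)=\frac{(\frac12)_x}{(1)_x},\quad
t_3(x)=\frac{(\frac12)_{3x}}{(2)_{3x}},\quad
t_{-3}(x)=\frac{(1)_{3x}}{(\frac32)_{3x}},\quad
t_{-5}(x)=\frac{(1)_{5x}}{(\frac52)_{5x}}.
\end{equation*}
The next table lists the $n_i$, the number $\nu$ of negative $n_i$, and the value
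of \eqref{eq:kappa} as a Legendre symbol. Note that $d$ is even and all $n_i$ are odd.
\begin{equation*}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|c|c}
(c,f)&(n_1,\dots,n_d)&\nu&\kappa\\ \hline
(\frac12,\frac12)&(1,1,1,1,1,1)&0&(\frac{-1}p)\\
(\frac12,\frac13)&(-3,1,1,1,1,1)&1&(\frac3p)\\
(\frac13,\frac13)&(-3,-3,1,1,1,1)&2&(\frac{-1}p)\\
(\frac12,\frac16)&(3,1,1,1)&0&(\frac3p)\\
(\frac15,\frac25)&(-5,1,1,1)&1&(\frac{-5}p)
\end{array}
\end{equation*}

Let $q=p^r$. Let $\omega$ be the Teichm\"uller character and $\phi$ the quadratic
character of $\F_q^\times$. For $k\in\Z$ put $P_q(k)=q^s$ if $q-1$ divides $2k$,
and otherwise
\begin{equation*}
P_q(k)=q^{s-\nu}\prod_{i=1}^d\,\sum_{\xi\in\F_q\setminus\{0,1\}}
\omega(\xi)^{-n_ik}\phi(1-\xi).
\end{equation*}
With $\xi$ running in $\F_{p^2}$, put also
\begin{equation*}
\widetilde P(k)=p^{s-\nu}\prod_{i=1}^d\,\sum_{\xi^{p+1}=1,\ \xi\ne1}
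\omega(\xi)^{-n_ik}\omega(1-\xi)^{n_ih}.
\end{equation*}

\begin{lemma}\label{lem:gauss}
\textup{(i)} Let $x_0,x_1,\dots,x_r=x_0$ be rational numbers with
$k_l=x_l-px_{l+1}\in\Z$. Suppose that they lie in $(-\frac56,\frac13)$ in case
\textup{(A)}, and in $[-\frac12,0]$ in case \textup{(B)}. Then
\begin{equation*}
\prod_{l=0}^{r-1}u_{k_l}(x_{l+1})=P_q\bigl((1-q)x_0\bigr).
\end{equation*}
\textup{(ii)} For every $k\in\Z$ we have
$u_k\bigl(-\frac{2k+1}{2p+2}\bigr)=\widetilde P(k)$.
\end{lemma}
\begin{proof}
Let $\pi^{p-1}=-p$, and let $g_q$ denote Gauss sums over $\F_q$ for the additive
character attached to $\pi$, with $g_q(1)=-1$. Suppose that
$z_0,\dots,z_r=z_0$ satisfy $z_l-pz_{l+1}\in\Z$ and that no $z_l$ is a positive
integer. Then
\begin{equation}
\prod_{l=0}^{r-1}\Lambda(z_l,z_{l+1})
=-\pi^{-(p-1)(z_0+\cdots+z_{r-1})}\,g_q\bigl(\omega^{(1-q)z_0}\bigr).\label{eq:GK}
\end{equation}
For $z_l\in[0,1)$ this is the Gross--Koblitz formula \cite{GK}. The general case
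follows because, by \eqref{eq:shift}, increasing a nonzero $z_l$ by $1$ multiplies
both sides by $-1/p$. If all $z_l$ equal $1$, the left-hand side of \eqref{eq:GK}
is $q$ times the right-hand side.

Each $t_n(x)$ has the form $(a)_X/(b)_X$ with $X=|n|x$ and $a+b=1+|n|/2$. Put
$Z=|n|(px+k)$. By \eqref{eq:poch} and \eqref{eq:refl}, the quotient
$t_n(px+k)/t_n(x)$ agrees, for integers $x\geqslant0$ with $px+k\geqslant0$, with
\begin{equation*}
u_{k,n}(x)=\varepsilon_n\,\pi^{(p-1)(1+a-b)}(-1)^k\,
\Lambda(Z+a,X+a)\,\Lambda(1-b-Z,1-b-X),
\end{equation*}
where $\varepsilon_n$ depends only on $n$ and $\pi$. By Lemma~\ref{lem:u}(i) and
continuity, $u_k=p^s\prod_iu_{k,n_i}$ wherever the factors are finite.

(i) Put $k=(1-q)x_0=\sum_lk_lp^l$. If $2x_0\in\Z$, then all $x_l$ equal $0$ or all
equal $-\frac12$, and the assertion follows from $u_0(0)=u_h(-\frac12)=p^s$.
Otherwise, the bounds on $x_l$ ensure that none of the numbers $|n|x_l+a$ and
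$1-b-|n|x_l$ is a positive integer. With $\chi=\omega^{-nk}$, formula
\eqref{eq:GK} gives
\begin{align*}
\prod_{l=0}^{r-1}u_{k_l,n}(x_{l+1})
&=\varepsilon_n^r\,\chi(-1)\,g_q(\chi)\,g_q(\chi^{-1}\phi)\\
&=\varepsilon_n^r\,g_q(\phi)\sum_{\xi\in\F_q\setminus\{0,1\}}\chi(\xi)\phi(1-\xi).
\end{align*}
To find the constant, we make the same computation with all $x_l=0$. The product is
then $1$ and the sum is $-1$, but for $n<0$ there is an extra factor $q$, since
$a=1$. Hence
\begin{equation}
\varepsilon_n^r\,g_q(\phi)=-q^{-[n<0]}.\label{eq:const}
\end{equation}
Multiplying over $n=n_1,\dots,n_d$ proves (i).

(ii) Here $px+k=-\frac12-x$, so $Z+a=1-b-X$ and $1-b-Z=X+a$. Neither number is an
integer, because $2X\notin\Z$, and one of them is congruent to $-nx$ modulo $1$.
By \eqref{eq:GK} with $r=2$ and \eqref{eq:const} with $r=1$,
\begin{equation*}
u_{k,n}(x)=p^{-[n<0]}(-1)^k\,\frac{g_{p^2}(\chi)}{g_p(\phi)},\qquad
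\chi=\omega^{-n(2k+1)h}.
\end{equation*}
The restriction of $\chi$ to $\F_p^\times$ is $\phi$. So the quotient of Gauss
sums equals the sum of $\chi(z)$ over the $z\in\F_{p^2}$ of trace $1$. These are
the elements $z=1/(1-\xi)$ with $\xi^{p+1}=1$ and $\xi\ne1$. For such $\xi$ we
have $(1-\xi)^{2h}=-1/\xi$, and therefore
$(-1)^k\chi(z)=\omega(\xi)^{-nk}\omega(1-\xi)^{nh}$. This proves (ii).
\end{proof}

Now define
\begin{equation*}
T_q=\frac1{1-q}\sum_{k=0}^{q-2}P_q(k),\qquad
\widetilde T_p=\frac1{1+p}\sum_{k=0}^{p}\widetilde P(k).
\end{equation*}

\begin{lemma}\label{lem:T}
We have $\tau^{\pm}\equiv\frac12(T_p\pm\widetilde T_p)\pmod{p^w}$.
\end{lemma}
\begin{proof}
In case (A), let $k_0$ be the least element of $\Omega$. By
Lemma~\ref{lem:gauss}, $T_p$ and $\widetilde T_p$ are the two sums in
\eqref{eq:fixed}, taken without the weights $\theta_k$ over $k_0<k<k_0+p$ and
$k_0\leqslant k\leqslant k_0+p$, respectively. This changes only terms with
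$\frac{p-1}2\leqslant|k-\frac h2|\leqslant\frac{p+1}2$, which are divisible by
$p^6$ by Lemma~\ref{lem:u}.

In case (B), the sums \eqref{eq:fixed} are the parts of $T_p$ and
$\widetilde T_p$ with $0\leqslant k\leqslant h$. For $N=p\pm1$ and $h<k<N$, the
binomial theorem gives $\sum_{\xi^N=1}\xi^{-k}(1-\xi)^h=0$ in $\F_{p^2}$. Since
three of the $n_i$ equal $1$ and $s-\nu=1$, the remaining terms are divisible by
$p^4$.
\end{proof}

We next relate $T_p$ to the finite hypergeometric sum $H_p$ of Beukers, Cohen and
Mellit with parameters $(\alpha_i)$, $(\beta_i)$ and argument $1$. For our data,
their formula \cite[Theorem~1.3]{BCM} reads
\begin{equation*}
H_p=\frac1{1-p}\sum_{\chi}p^{\,m(\chi)-m(1)}
\prod_{i=1}^d\chi(4)^{-n_i}g_p(\chi^{2n_i})\,g_p(\chi^{-n_i})^2,
\end{equation*}
where $\chi$ runs over the characters of $\F_p^\times$ and
$m(\chi)=\#\{i:\chi^{n_i}=1\}+\nu[\chi^2=1]$. By the duplication formula for Gauss
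sums, the $i$-th factor equals
$p^{[\chi^{n_i}\ne1]}\sum_{\xi\ne0,1}\chi(\xi)^{-n_i}\phi(1-\xi)$. Hence
$T_p=p^sH_p$. The modularity theorem of Li, Long and Tu
\cite[Theorem~5]{LLT}, written in terms of $H_p$, states that
\begin{equation}
T_p=p^sH_p=A_p+B_p+\kappa p^2\qquad(p\geqslant7).\label{eq:LLT}
\end{equation}
It remains to divide the right-hand side between $\tau^+$ and $\tau^-$. We show
that this division does not depend on $p$.

\begin{lemma}\label{lem:galois}
There are $\delta_1,\delta_2,\delta_3\in\{0,1\}$ and $\eta_j\in\{-1,0,1\}$,
depending only on $(c,f)$, such that for all primes $p\geqslant7$,
\begin{equation}
\tfrac12(T_p-\widetilde T_p)
=\delta_1A_p+\delta_2B_p+\delta_3\kappa p^2+\sum_{j=s-\nu}^{s-1}\eta_jp^j.
\label{eq:delta}
\end{equation}
Moreover, $T_{p^r}$ is the sum of the $r$-th powers of the roots of
\begin{equation}
(X^2-A_pX+p^5)(X^2-B_pX+p^5)(X-\kappa p^2).\label{eq:charpoly}
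\end{equation}
\end{lemma}
\begin{proof}
Let $U$ be the variety of all $(\xi_1,\dots,\xi_d)$ with $\xi_i\ne0,1$ and
$\prod_i\xi_i^{n_i}=1$. The function $D=\prod_i(1-\xi_i)^{n_i}$ on $U$ is invariant
under the involution $\sigma\colon\xi_i\mapsto1/\xi_i$. By orthogonality of
characters,
\begin{equation}
T_q=-q^{s-\nu}\sum_{\xi\in U(\F_q)}\phi(D(\xi))-2\sum_{j=s-\nu}^{s-1}q^j,\qquad
\widetilde T_p=p^{s-\nu}\sum_{\xi^p=\sigma(\xi)}\phi(D(\xi)).\label{eq:count}
\end{equation}
In the last sum $\xi\in U(\F_{p^2})$, the value $D(\xi)$ lies in $\F_p$, and
$\phi$ is the quadratic character of $\F_p^\times$. Let $Y$ be the double cover
$z^2=D$ of $U$, and extend $\sigma$ to $Y$ by $z\mapsto z$. Let $V^i$ be the part
of the $2$-adic cohomology $H_c^i(Y_{\overline\Q},\Q_2)$ on which $z\mapsto-z$
acts as $-1$. We claim that $V^i$ is unramified and compatible with reduction at
every $p\geqslant7$, and that $V^i=0$ for $i\ne d-1$.

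Work over $\Z[1/30]$. Let $\mathcal L$ be the quadratic Kummer sheaf of $1-\xi$ on
$\mathbb G_m$, extended by zero at $1$. Let $\mathcal K_j$ be the derived direct
image with compact supports of $\mathcal L^{\boxtimes j}$ under
$\lambda=\xi_1^{n_1}\cdots\xi_j^{n_j}$. The stalk of $\mathcal K_d$ at $\lambda=1$
computes the $V^i$. The complex $\mathcal K_0$ is the delta sheaf at $1$, and
$\mathcal K_j$ is the cohomology with compact supports, along the variable $\xi$,
of $\mathcal K_{j-1}(\lambda\xi^{-n_j})\otimes\mathcal L(\xi)$. The divisor
$\{0,1,\infty\}\cup\{\xi^{n_j}=\lambda\}$ is finite \'etale over each of the two
strata $\lambda\ne1$ and $\lambda=1$. Ramification along it is tame, since the
strata have generic characteristic zero. By \cite[4.7.1]{Katz80} and induction,
the cohomology sheaves of $\mathcal K_j$ are lisse on both strata. This gives the
first half of the claim.

Over $\overline\F_p$, the complex $\mathcal L[1]$ is hypergeometric in the sense
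of \cite[Chapter~8]{Katz90}. This class is closed under inversion, under direct
image by $\xi\mapsto\xi^n$ for $p\nmid n$ \cite[8.9.1]{Katz90}, and under
convolution with compact supports. So $\mathcal K_d[d]$ is hypergeometric. After
common entries are cancelled, its two lists of characters are those given by
$(\beta_i)$ and $(\alpha_i)$, and they are not empty. Such a complex is perverse
and has no punctual constituent \cite[8.4.2, 8.4.10]{Katz90}. Hence $\mathcal K_d$
is concentrated in degree $d-1$, and the claim is proved.

Let $V$ be the Tate twist $V^{d-1}(\nu-s)$. Apply the Grothendieck--Lefschetz
formula to $Y$ and to its twist by $\sigma$. As $d-1$ is odd, \eqref{eq:count}
gives, for the geometric Frobenius,
\begin{equation}
\Tr(\Frob_p^r\mid V)=T_q+2\sum_{j=s-\nu}^{s-1}q^j,\qquad
\Tr(\sigma\Frob_p\mid V)=-\widetilde T_p.\label{eq:lefschetz}
\end{equation}
The two-dimensional Galois representations with traces $A_p$ and $B_p$ have
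determinant $p^5$ at $\Frob_p$, and they are irreducible
\cite[Theorem~2.3]{Ribet}. By \eqref{eq:LLT} and the theorems of Chebotarev and
Brauer--Nesbitt, the composition factors of $V$ are these two representations, the
character with values $\kappa p^2$, and two copies of each character with values
$p^j$, $s-\nu\leqslant j<s$. This proves the assertion about $T_{p^r}$. Finally,
the $\sigma$-invariants form a subrepresentation of $V$, whose composition factors
are among those just listed. By \eqref{eq:lefschetz} its trace is
$\frac12(T_p-\widetilde T_p)+\sum_jp^j$, and \eqref{eq:delta} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemmas~\ref{lem:trace} and \ref{lem:T}, the number $p^sW_h$ is congruent modulo
$p^4$ to the right-hand side of \eqref{eq:delta}. We determine the constants from
the prime $p=7$, where $W_h=W_3$ has four terms. With the coefficients $a_7$ from
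\cite{LMFDB}, we find the following values.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|rrrrr}
(c,f)&(\frac12,\frac12)&(\frac12,\frac13)&(\frac13,\frac13)
&(\frac12,\frac16)&(\frac15,\frac25)\\ \hline
7^sW_3\bmod7^4&168&56&-112&-168&182\\
A_7&-24&-88&176&168&-28\\
B_7&168&56&-112&-168&182\\
49\kappa&-49&-49&-49&-49&49
\end{array}
\end{equation*}
In every column, therefore,
\begin{equation*}
\delta_1A_7-(1-\delta_2)B_7+49\delta_3\kappa+\sum_j\eta_j7^j\equiv0\pmod{2401}.
\end{equation*}
Every nonempty subsum of the three numbers $A_7$, $-B_7$, $49\kappa$ has absolute
value between $21$ and $336$, whereas $|\sum_j\eta_j7^j|\leqslant8$. Hence
$\delta_1=\delta_3=0$, $\delta_2=1$, and all $\eta_j$ vanish. Together with
\eqref{eq:LLT}, this shows that for all $p\geqslant7$,
\begin{equation*}
\tfrac12(T_p-\widetilde T_p)=B_p,\qquad
\tfrac12(T_p+\widetilde T_p)=A_p+\kappa p^2.
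\end{equation*}
Lemmas~\ref{lem:trace} and \ref{lem:T} now give
\begin{equation*}
p^s\sum_{k\in\Omega,\ k\geqslant0}\theta_kt(k)\equiv A_p\pmod{p^w},\qquad
p^sW_h\equiv B_p\pmod{p^4}.
\end{equation*}
In case (A), the largest element of $\Omega$ is $\lfloor3p/4\rfloor$, and the
corresponding term is divisible by $p^6$. This proves \eqref{eq:refined}. The
terms with $k\in\Omega$, $k>h$, are divisible by $p^\mu$ by Lemma~\ref{lem:u}, so
we also obtain \eqref{eq:even} and \eqref{eq:odd} for $M=h$.

To pass to $M=p-1$, let $h<k<p$. The denominator of $Q_k(0)$ is a product of
parameters $\beta_i<1$. These are among $\frac56$, $\frac23$, $\frac7{10}$ and
$\frac9{10}$, so they are $p$-adic units unless $(c,f)=(\frac15,\frac25)$ and
$p=7$. Apart from that case, $p^st(k)=u_k(0)$ is divisible by $p^{e(k)}$, and
hence by $p^\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:thm3}
We are in case (A), and $p^sF_{p-1}$ is a unit by Theorem~\ref{thm:2}. So
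Theorem~\ref{thm:1} applies, with $\gamma$ and $v$ as in \eqref{eq:v}. We compute
the trace $\Tr\psi^r=\sum_n[y^n]\psi^r(y^n)$ modulo $q=p^r$ in two ways.

The operator $\psi$ is completely continuous, since its image lies in $\cR$. Its
traces may therefore be computed in the orthonormal basis $v,y,y^2,\dots$ of $\cT$
(see \cite{Serre}). Every $\psi R$ is constant modulo $p$, and $v\equiv1\pmod p$.
So $\psi$ is divisible by $p$ on $\cT/\Z_pv$, which gives
\begin{equation}
\Tr\psi^r\equiv\gamma^r\pmod q.\label{eq:tr1}
\end{equation}

On the other hand, $\psi^r$ is an average of products of $r$ factors $\psi_{K_1}$
or $\psi_{K_2}$. Fix one such product. It is a sum of $q$ operators of the form
$R\mapsto U_k(x)R(qx+k)$, where $k=\sum_lk_lp^l$ runs through $q$ consecutive
integers and all $k_l$ lie in $\Omega$. By \eqref{eq:dwork}, the $k$-th operator
has trace
\begin{equation}
\frac1{1-q}\prod_{l=0}^{r-1}u_{k_l}(x_{l+1}),\qquad\text{where}\quad
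x_l=px_{l+1}+k_l,\quad x_0=x_r=\frac k{1-q}.\label{eq:cycle}
\end{equation}
From $|k_l-\frac h2|\leqslant\frac p2$ we get
\begin{equation*}
\max_l\Bigl|x_l+\frac14\Bigr|\leqslant\frac p{2(p-1)}\leqslant\frac7{12}.
\end{equation*}
Equality throughout requires that $p=7$ and that all $k_l$ equal the same end of
$\Omega$. This happens for at most one $k$, which is then the first or the last.
We may therefore omit the first or the last value of $k$ so that
Lemma~\ref{lem:gauss}(i) applies to the other $q-1$ values. Their contributions add
up to $T_q$. For the omitted value, each $k_l$ is an end of $K_1$ or $K_2$, so
$e(k_l)\geqslant4$ and \eqref{eq:cycle} is divisible by $q$. Hence
\begin{equation}
\Tr\psi^r\equiv T_q\pmod q.\label{eq:tr2}
\end{equation}

Let $\gamma_p$ be the unit root of $X^2-A_pX+p^5$. The other four roots of
\eqref{eq:charpoly} have valuation at least $1$, so $T_q\equiv\gamma_p^r\pmod q$ by
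Lemma~\ref{lem:galois}. By \eqref{eq:tr1} and \eqref{eq:tr2}, we have
$(\gamma/\gamma_p)^r\equiv1\pmod{p^r}$ for all $r$. Comparing the exponents $r$
and $r+1$ gives $\gamma\equiv\gamma_p\pmod{p^r}$ for all $r$, and so
$\gamma=\gamma_p$. \qed

\section{An open problem}\label{sec:final}
Theorem~\ref{thm:2} includes the primes that divide $A_p$, but
Theorem~\ref{thm:3} does not. Put $S_r=p^{sr}F_{p^r-1}(c,f)$. In the situation of
Theorem~\ref{thm:3}, factoring $X^2-A_pX+p^5$ shows that
\begin{equation}
S_r-A_pS_{r-1}+p^5S_{r-2}\equiv0\pmod{p^{\mu r}}\qquad(r\geqslant2).\label{eq:asd}
\end{equation}
This statement makes no reference to a unit root, which suggests the following
question.

\begin{problem}
Let $(c,f)=(\frac12,\frac13)$ or $(\frac13,\frac13)$. Does \eqref{eq:asd} also hold
for the primes $p\geqslant7$ that divide $A_p$?
\end{problem}

\end{document}
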